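\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newcommand{\agents}{\mathcal{N}}
\newcommand{\chores}{\mathcal{M}}
\newcommand{\classNP}{\textsf{NP}}
\newcommand{\Alg}{\textsc{TwoValueChores}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{EFX and Pareto-Optimal Allocations of Chores\\ in 2-Value Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the division of indivisible chores among agents with additive costs, where each chore costs each agent either $1$ or $r>1$. We determine the ratios $r$ for which some allocation is guaranteed to be both envy-free up to any chore (EFX) and Pareto-optimal. For $r\le 3$ and any number of agents, we compute in polynomial time an allocation that is EFX and even fractionally Pareto-optimal. For an arbitrary number of agents this was known only for $r=2$, and EFX alone was known only for $r\le 2$. The bound is sharp: for every $r>3$ the guarantee fails for every number $n\ge 4$ of agents, and it is \classNP-hard to decide whether such an allocation exists.

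For $r>3$ our algorithm returns a fractionally Pareto-optimal allocation that is $(r/3)$-EFX. This improves the factor $2-1/r$ for $r<3+\sqrt6$, and it is best possible for $r\le(3+\sqrt{21})/2\approx 3.79$.
\end{abstract}

\section{Introduction}

A basic question in fair division is whether fairness can be achieved without waste. When the items are indivisible \emph{chores}, such as shifts or reviewing duties, envy cannot always be avoided, and one turns to relaxations. An allocation is EF1 if an agent's envy disappears once she drops some chore from her bundle. It is EFX if the envy disappears whichever chore she drops~\cite{CKMPSW19}. For additive costs the two notions behave very differently. EF1 can always be combined with Pareto optimality (PO)~\cite{Mahara26}, whereas EFX allocations may fail to exist as soon as the costs take three values~\cite{HT26}. This directs attention to instances with two values, in which every agent labels every chore as easy or hard. We ask when such instances admit an allocation that is both EFX and PO.

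To be precise, there is a set $\agents$ of $n$ agents and a set $\chores$ of $m$ chores. Agent $i$ has an additive cost function $c_i$. In a \emph{2-value instance} all costs of single chores lie in $\{p,q\}$ for some $0<p<q$. After scaling, they lie in $\{1,r\}$, where $r=q/p$ is the \emph{ratio} of the instance. For $\alpha\ge1$, a partition $X=(X_1,\dots,X_n)$ of the chores is \emph{$\alpha$-EFX} if
\[
  c_i(X_i\setminus\{g\})\;\le\;\alpha\cdot c_i(X_j)
  \qquad\text{for all } i,j\in\agents \text{ and } g\in X_i ,
\]
and it is EFX if this holds with $\alpha=1$.

For three agents, 2-value instances always have an allocation that is EFX and fractionally Pareto-optimal (fPO)~\cite{GMQ23}. For any number of agents, Garg, Murhekar and Qin~\cite{GMQ25} obtained $3$-EFX together with PO. Lin, Wu and Zhou~\cite{LWZ25} lowered the factor to $2-1/r$, with fPO, and reached exact EFX for the single ratio $r=2$. He and Tao~\cite{HT26} then showed that EFX and PO can be incompatible whenever $n\ge4$ and $r>\lceil n/2\rceil+1$. Their bound grows with $n$, so for each fixed ratio other than $2$ it leaves the question open for all large $n$. For $r\le3$ it applies to no $n$ at all. Even without an efficiency requirement, EFX allocations for an arbitrary number of agents were known to exist only for $r\le2$, by a variant of round robin~\cite{HT26}.

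\paragraph{Contribution and Results.}
We show that the threshold is $r=3$, regardless of the number $n\ge 4$ of agents. For $r\le3$ we give a polynomial-time algorithm that finds an EFX and fPO allocation (Theorem~\ref{thm:main}). In particular, EFX allocations exist for any number of agents when $2<r\le3$. The algorithm first fixes a class of allocations that are all efficient. Inside this class it runs a local search that keeps the bundle sizes within one of each other. At a local optimum, all violations of EFX have the same simple form, and one round of disjoint pairwise exchanges removes them.

For every $r>3$ and every $n\ge4$ we give an instance without an EFX and PO allocation (Theorem~\ref{thm:lower}). Together with~\cite{GMQ23}, this yields a full classification: for $n\ge3$ agents and ratio $r$, an EFX and PO allocation is guaranteed if and only if $n=3$ or $r\le3$. Above the threshold, our algorithm achieves $(r/3)$-EFX with fPO (Theorem~\ref{thm:approx}), and no smaller factor is possible for $r\le(3+\sqrt{21})/2$. Finally, for every fixed rational $r>3$ it is \classNP-hard to decide whether an EFX and PO allocation exists (Theorem~\ref{thm:hard}). We do not resolve whether EFX alone can always be achieved when $r>3$ and $n\ge5$.

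\subsection{Related Work}

For 2-value chores, EF1 and PO allocations can be computed in polynomial time~\cite{EPS22,GMQ22}. Both papers certify efficiency by prices with two levels, and our division of the chores into light and heavy ones is a certificate of this kind. EFX allocations of 2-value chores exist for three agents~\cite{ZW24} and for four agents~\cite{HT26}, and for any number of agents if up to $n-1$ chores may remain unallocated~\cite{ZW24}. Our negative results use the pairs of identical agents from the four-agent instance of He and Tao~\cite{HT26} as a gadget.

For general additive costs, $2$-EFX allocations always exist~\cite{GM26}, and exact EFX allocations exist when $m\le2n$~\cite{KMS25}. EFX and PO are compatible for costs in $\{0,1\}$~\cite{TWYZ25} and for two types of chores~\cite{DDI26}.

For goods there is no such threshold. In every 2-value instance, an allocation of maximum Nash social welfare is EFX and PO~\cite{ABFHV21}, and an EFX and PO allocation can be found in polynomial time~\cite{GM23}. Akrami et al.~\cite{Akrami22} maximize the Nash social welfare for integer ratios by solving a dichotomous instance and then applying local search. Their analysis trades goods along paths whose interior agents keep their utility. Our first two phases also combine a dichotomous optimum with trades of this type.

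\section{Preliminaries}

We describe an instance by $(\agents,\chores,(E_i)_{i\in\agents},r)$ with $r>1$. A chore $g\in E_i$ is \emph{easy} for agent $i$ and has cost $c_i(g)=1$. Every other chore is \emph{hard} for her and has cost $r$. An \emph{allocation} is a partition of $\chores$ into $n$ possibly empty bundles. It is PO if no other allocation lowers the cost of some agent without raising the cost of another. It is fPO if not even a fractional allocation does so. Clearly, fPO implies PO.

Throughout, $s=\lfloor m/n\rfloor$. An allocation is \emph{balanced} if every bundle has size $s$ or $s+1$. Balanced allocations will suffice for $r\le2$, but they do not suffice beyond.

\begin{example}\label{ex:twins}
Two identical agents share three easy chores and one hard chore. In a balanced allocation, one agent has two easy chores and the other has an easy and a hard chore. This is EFX exactly when $r\le2$. For $r>2$, EFX forces one agent to take all three easy chores and the other to take only the hard one.
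\end{example}

\paragraph{Light and Heavy Chores.}
Fix a size in $\{s,s+1\}$ for each agent, such that the sizes sum to $m$. Call a chore \emph{misplaced} if it is hard for its owner. Let $O$ be an allocation with the fixed sizes that has as few misplaced chores as possible. Finding $O$ is an assignment problem with dichotomous costs $0$ and $1$.

Consider the directed graph on $\chores$ with an arc from $g$ to $g'$ whenever $g$ is easy for the owner of $g'$ in $O$. Let $H$ consist of the misplaced chores of $O$ and all chores reachable from them. The chores in $H$ are \emph{heavy}, and those in $L=\chores\setminus H$ are \emph{light}. Let
\[
  Q=\{i\in\agents \mid E_i\cap H\neq\emptyset\}.
\]
None of $O$, $H$ and $Q$ depends on $r$.

\begin{lemma}\label{lem:Q}
For every $i\in Q$ we have $O_i\subseteq H\cap E_i$.
\end{lemma}

\begin{proof}
Choose $g\in E_i\cap H$. There is an arc from $g$ to every chore of $O_i$, so $O_i\subseteq H$. Suppose that some chore of $O_i$ is misplaced. Then there is a walk with at least one arc that starts and ends at a misplaced chore. Let $g_0,\dots,g_k$ be a shortest such walk. Its chores are distinct, except that $g_k=g_0$ is possible.

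For $t=1,\dots,k$, put $g_{t-1}$ in the place of $g_t$. If $g_k\ne g_0$, also put $g_k$ in the place of $g_0$. All bundle sizes are preserved. The chores $g_0,\dots,g_{k-1}$ are now easy for their owners. The only other chore that may have moved is $g_k$, and it was misplaced before. Since $g_0$ was misplaced as well, the number of misplaced chores has dropped, contrary to the choice of $O$.
\end{proof}

\begin{definition}
An allocation $X$ is \emph{admissible} if every light chore is easy for its owner and $X_i\subseteq O_i$ for all $i\in Q$.
\end{definition}

The allocation $O$ is admissible. To analyze envy, we use the \emph{reduced instance}, in which the easy set of agent $i$ is
\[
  F_i=\emptyset \quad\text{for } i\in Q,
  \qquad\qquad
  F_i=E_i \quad\text{for } i\notin Q .
\]

\begin{lemma}\label{lem:admissible}
Let $X$ be admissible. For every ratio $r>1$, the allocation $X$ is fPO in the original instance. If $X$ is EFX in the reduced instance, then it is EFX in the original instance.
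\end{lemma}

\begin{proof}
Set $w_i=r$ for $i\in Q$ and $w_i=1$ for $i\notin Q$. A heavy chore $g$ is hard for all agents outside $Q$, so $w_ic_i(g)\ge r$ for every $i$. Equality holds for the owner of $g$, by Lemma~\ref{lem:Q} if she is in $Q$. A light chore $g$ satisfies $w_ic_i(g)\ge1$ for every $i$. Its owner finds it easy and, by Lemma~\ref{lem:Q}, is not in $Q$, so equality holds for her. Thus $X$ minimizes $\sum_i w_ic_i(X_i)$ over all fractional allocations. As the weights are positive, $X$ is fPO.

The two instances differ only in the costs of the agents $i\in Q$. For such an agent, EFX in the reduced instance gives $|X_i|-1\le|X_j|$ for all $j$. Since $X_i\subseteq E_i$, we obtain $c_i(X_i\setminus\{g\})=|X_i|-1\le|X_j|\le c_i(X_j)$ for every $g\in X_i$.
\end{proof}

\paragraph{Envy as a Function of the Ratio.}
Let $X$ be admissible. For every agent $i$ we have $F_i\subseteq L$ and $X_i\cap L\subseteq F_i$. So in the reduced instance, the heavy chores are hard for everybody, and each agent finds her own light chores easy. We write $a_i=|X_i\cap L|$ and $h_i=|X_i\cap H|$, and we define the \emph{load} of $i$ as
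\[
  \ell_i=a_i+3h_i=3|X_i|-2a_i .
\]
This is her cost in the reduced instance at ratio $3$. We use these loads whatever the actual ratio is.

Suppose that $X_i\ne\emptyset$. In the reduced instance at ratio $\rho\ge1$, the largest cost that agent $i$ can have after dropping one chore is
\[
  t_i(\rho)=
  \begin{cases}
    a_i-1+\rho h_i & \text{if } a_i\ge1,\\
    \rho(h_i-1) & \text{if } a_i=0 .
  \end{cases}
\]
In both cases,
\begin{equation}\label{eq:size}
  t_i(\rho)\le\rho\,(|X_i|-1).
\end{equation}
The EFX condition of $i$ towards $j$ at ratio $\rho$ reads $D_{ij}(\rho)\le0$, where
\[
  D_{ij}(\rho)=t_i(\rho)-|X_j\cap F_i|-\rho\,|X_j\setminus F_i| .
\]
The function $D_{ij}$ is affine with integer coefficients. In particular, $D_{ij}(2)$ is an integer, and it is the average of $D_{ij}(1)$ and $D_{ij}(3)$. With $e_{ij}=|(X_j\cap L)\setminus F_i|$, we have
\begin{equation}\label{eq:D}
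  D_{ij}(1)=|X_i|-|X_j|-1,
  \qquad
  D_{ij}(3)=
  \begin{cases}
    \ell_i-\ell_j-2e_{ij}-1 & \text{if } a_i\ge1,\\
    \ell_i-\ell_j-2e_{ij}-3 & \text{if } a_i=0 .
  \end{cases}
\end{equation}
An agent with an empty bundle has no EFX conditions.

\paragraph{The Exchange Graph and Critical Pairs.}
The \emph{exchange graph} $G_X$ has vertex set $\agents$ and an arc from $i$ to $j\ne i$ whenever $X_j\cap F_i\ne\emptyset$. To \emph{trade along} a simple path $i_0,\dots,i_k$, we simultaneously move, for each $t=1,\dots,k$, one chore of $X_{i_t}\cap F_{i_{t-1}}$ from $i_t$ to $i_{t-1}$. The first agent gains a light chore and the last agent loses one. The numbers $a_i$ and $h_i$ of the interior agents do not change.

The next definition captures the situation of Example~\ref{ex:twins}.

\begin{definition}
An ordered pair $(i,j)$ of agents is \emph{critical} in $X$ if
\[
  |X_i|=|X_j|,\qquad a_i\ge1,\qquad a_j=a_i+1,\qquad X_j\cap L\subseteq F_i .
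\]
Its \emph{size} is $|X_i|$. To \emph{resolve} the pair, we move two light chores from $j$ to $i$ and one heavy chore from $i$ to $j$.
\end{definition}

A critical pair can always be resolved, because $a_j\ge2$ and $h_i=h_j+1\ge1$. It forms an arc of $G_X$ and satisfies $\ell_i=\ell_j+2$. After resolving it, both agents have load $\ell_j+1$. The bundle of $i$ has grown by one chore, and the bundle of $j$ has shrunk by one.

\section{An Exact Algorithm when $r\le3$}

Algorithm \Alg\ has three phases. Phase~1 computes $O$, $H$ and $Q$. Phase~2 starts from $O$ and performs local search with the potential
\[
  \Phi(X)=\sum_{i\in\agents}\ell_i^2\;-\;5\cdot|\{i\in\agents\mid a_i=0\}| .
\]
It uses two kinds of moves.
\begin{itemize}
\item A \emph{path move} takes a simple path in $G_X$ from an agent $i$ with $h_i\ge1$ to an agent $j\ne i$. It trades along the path and moves one heavy chore from $i$ to $j$.
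\item A \emph{pair move} takes a critical pair $(i,j)$ of size $s$ and an agent $k$ with $|X_k|=s+1$ and $h_k\ge1$. It resolves the pair and moves one heavy chore from $k$ to $j$.
\end{itemize}
Phase~3 is executed only if $r>2$. It chooses a maximal family of critical pairs, no two of which share an agent, and resolves all of them.

\begin{algorithm}[t]
\SetNoFillComment
\DontPrintSemicolon
\KwIn{A 2-value instance $(\agents,\chores,(E_i)_{i\in\agents},r)$}
\KwOut{An allocation of $\chores$}
\tcc{Phase 1: Fix the class of admissible allocations}
Compute $O$, $H$ and $Q$, and set $X\leftarrow O$\;
\tcc{Phase 2: Local search over balanced allocations}
\While{some path move or pair move strictly decreases $\Phi(X)$}{
  apply this move to $X$\;
}
\lIf{$r\le2$}{\KwRet{$X$}}
\tcc{Phase 3: One round of pairwise exchanges}
Choose a maximal family $\mathcal{P}$ of disjoint critical pairs of $X$\;
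Obtain $Y$ from $X$ by resolving all pairs in $\mathcal{P}$\;
\KwRet{$Y$}
\caption{Algorithm \Alg}
\end{algorithm}

Resolving a critical pair of size $s$ in phase~3 creates a bundle with only $s-1$ chores, which agents anywhere in the instance might envy. The pair moves prevent this. The second term of $\Phi$ is large enough to make the necessary pair moves profitable. At the same time, it is small enough that path moves still protect the agents who own only heavy chores.

\paragraph{Running Time.}
We first check that the algorithm never leaves the class of admissible allocations.

\begin{lemma}\label{lem:invariant}
Throughout phase~2, the allocation $X$ is admissible and balanced. The allocation $Y$ of phase~3 is admissible.
\end{lemma}

\begin{proof}
The initial allocation $O$ is admissible and balanced. In every operation, a light chore moves only to an agent $i$ whose set $F_i$ contains it, and a heavy chore moves only to an agent who owned a light chore before the operation. In both cases the recipient is not in $Q$. Hence admissibility is preserved. A path move changes no bundle size. After a pair move, the agents $i,j,k$ have $s+1,s,s$ chores, respectively.
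\end{proof}

Phase~1 requires a minimum-cost bipartite matching and a graph search. The potential is an integer between $-5n$ and $9m^2$, so phase~2 makes at most $9m^2+5n$ moves. The effect of a path move on $\Phi$ depends only on the two ends of the path. We can therefore find an improving move by computing reachability in $G_X$ and inspecting all pairs and triples of agents. Phase~3 is a greedy matching. Altogether, the running time is polynomial in $n$ and $m$.

\paragraph{Fairness.}
By Lemmas~\ref{lem:admissible} and~\ref{lem:invariant}, the output is always fPO. The rest of this section establishes EFX, and with it our main result.

\begin{theorem}\label{thm:main}
For every 2-value instance with $r\le3$, Algorithm \Alg\ computes an EFX and fPO allocation in polynomial time.
\end{theorem}

From now on, $X$ denotes the allocation at the end of phase~2. Each kind of move gives one structural property of $X$. We regard every agent as reachable from herself.

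\begin{proposition}\label{prop:path}
Let $j$ be reachable from $i$ in $G_X$. Then $\ell_i\le\ell_j+2$ if $a_i\ge1$, and $\ell_i\le\ell_j+3$ if $a_i=0$.
\end{proposition}

\begin{proof}
We may assume $i\ne j$. If $h_i=0$, then $\ell_i=|X_i|\le s+1\le\ell_j+1$. Otherwise a path move from $i$ to $j$ is available. It lowers $\ell_i$ by $2$, raises $\ell_j$ by $2$, and preserves all other loads. The sum of the squared loads changes by
\[
  (\ell_i-2)^2+(\ell_j+2)^2-\ell_i^2-\ell_j^2=8-4(\ell_i-\ell_j).
\]
Only $i$ increases her number of light chores. Hence the second term of $\Phi$ does not increase if $a_i\ge1$, and it increases by at most $5$ if $a_i=0$. So the move would decrease $\Phi$ if $a_i\ge1$ and $\ell_i-\ell_j\ge3$, or if $a_i=0$ and $\ell_i-\ell_j\ge4$. Since phase~2 has ended and loads are integers, the claim follows.
\end{proof}

\begin{proposition}\label{prop:pair}
If $X$ has a critical pair of size $s$, then every agent $k$ with $|X_k|=s+1$ has $a_k\ge3$.
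\end{proposition}

\begin{proof}
Let $(i,j)$ be a critical pair of size $s$, and note that $s\ge a_j\ge2$. Suppose that $|X_k|=s+1$ and $a_k\le2$. Then $h_k\ge1$, so the pair move for $i,j,k$ is available. It replaces the loads $\ell_j+2,\ \ell_j,\ \ell_k$ by $\ell_j+1,\ \ell_j+4,\ \ell_k-3$. We have $\ell_j=3s-2a_j$ and $\ell_k=3(s+1)-2a_k\ge3s-1$. Hence the sum of the squared loads changes by
\[
  22-6(\ell_k-\ell_j)\;\le\;22-6(2a_j-1)\;=\;28-12a_j .
\]
The only agent who gains light chores is $i$, and she already had one. Thus the second term of $\Phi$ does not increase. If $a_j\ge3$, the potential drops by at least $8$. If $a_j=2$, the sum of squares grows by at most $4$. But in this case $j$ is left without light chores, so the second term drops by $5$. In both cases the move decreases $\Phi$, a contradiction.
\end{proof}

At ratio $3$, the critical pairs are the only remaining violations of EFX.

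\begin{proposition}\label{prop:critical}
Let $i\ne j$ and $X_i\ne\emptyset$. If $(i,j)$ is critical, then $D_{ij}(1)=-1$ and $D_{ij}(3)=1$. Otherwise $D_{ij}(1)\le0$ and $D_{ij}(3)\le0$. In both cases, $D_{ij}(\rho)\le0$ for all $\rho\in[1,2]$.
\end{proposition}

\begin{proof}
The values for a critical pair follow from~\eqref{eq:D}. Since $X$ is balanced, $D_{ij}(1)\le0$ holds for every pair.

Suppose that $D_{ij}(3)>0$. We show that $(i,j)$ is critical. If $X_j\cap F_i$ were empty, then~\eqref{eq:size} would give $D_{ij}(3)\le3(|X_i|-1-|X_j|)\le0$. So $G_X$ has an arc from $i$ to $j$. By Proposition~\ref{prop:path} and~\eqref{eq:D}, the inequality $D_{ij}(3)>0$ now forces $a_i\ge1$, $e_{ij}=0$ and $\ell_i=\ell_j+2$. The load of a bundle has the same parity as its size, and the sizes differ by at most one. Hence $|X_i|=|X_j|$, and therefore $a_j=a_i+1$. Thus the pair is critical.

In both cases $D_{ij}(2)=\frac12\bigl(D_{ij}(1)+D_{ij}(3)\bigr)\le0$. The last claim follows because $D_{ij}$ is affine.
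\end{proof}

It remains to show that phase~3 removes the critical violations and creates no new ones. Primed quantities refer to $Y$, and unprimed ones refer to $X$.

\begin{proposition}\label{prop:final}
Let $i\ne j$ and $Y_i\ne\emptyset$. Then $D'_{ij}(\rho)\le0$ for all $\rho\in[2,3]$.
\end{proposition}

\begin{proof}
Call an agent \emph{matched} if she belongs to a pair of $\mathcal{P}$. For a matched agent $k$, let $(k^+,k^-)$ be her pair and set $\varepsilon_k=1$. For an unmatched agent, set $k^+=k^-=k$ and $\varepsilon_k=0$. Then
\begin{equation}\label{eq:newloads}
  \ell'_k=\ell_{k^+}-\varepsilon_k=\ell_{k^-}+\varepsilon_k .
\end{equation}
In $G_X$, agent $k$ is reachable from $k^+$, and $k^-$ is reachable from $k$.

\medskip\noindent\textbf{Case 1: $Y_j\cap F_i\ne\emptyset$.}
Every light chore of $Y_j$ was owned in $X$ by $j$ or by $j^-$. So one of these two agents is reachable from $i$ in $G_X$. Consequently, $j^-$ is reachable from $i^+$. We claim that
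\begin{equation}\label{eq:claim}
  D'_{ij}(3)\le0,
  \qquad\text{and}\qquad
  D'_{ij}(3)\le-1 \ \text{ if } \varepsilon_i=\varepsilon_j=1 .
\end{equation}

First let $a_{i^+}=0$. The first agent of a critical pair owns a light chore, so $i$ is unmatched and $a'_i=0$. By~\eqref{eq:D}, \eqref{eq:newloads} and Proposition~\ref{prop:path},
\[
  D'_{ij}(3)\le\ell_i-\ell_{j^-}-3\le0 .
\]
Now let $a_{i^+}\ge1$. The same three facts give
\[
  D'_{ij}(3)\le\ell'_i-\ell'_j-1
  =\ell_{i^+}-\ell_{j^-}-1-\varepsilon_i-\varepsilon_j
  \le1-\varepsilon_i-\varepsilon_j .
\]
This proves~\eqref{eq:claim} unless both agents are unmatched. In that case their bundles are unchanged, and $(i,j)$ is not critical in $X$ because $\mathcal{P}$ is maximal. Then $D'_{ij}(3)=D_{ij}(3)\le0$ by Proposition~\ref{prop:critical}, and~\eqref{eq:claim} holds as well.

The allocation $X$ is balanced, and phase~3 changes the size of the bundle of an agent $k$ by $\pm\varepsilon_k$. Therefore
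\[
  D'_{ij}(1)=|Y_i|-|Y_j|-1\le\varepsilon_i+\varepsilon_j .
\]
Together with~\eqref{eq:claim}, this yields $2D'_{ij}(2)=D'_{ij}(1)+D'_{ij}(3)\le1$. Since $D'_{ij}(2)$ is an integer, it is at most $0$. The affine function $D'_{ij}$ is thus nonpositive at $2$ and at $3$, and hence on $[2,3]$.

\medskip\noindent\textbf{Case 2: $Y_j\cap F_i=\emptyset$.}
Fix $\rho\in[2,3]$. We have to show $t'_i(\rho)\le\rho\,|Y_j|$. We first prove
\begin{equation}\label{eq:trim}
  t'_i(\rho)\le\rho\,(|X_i|-1),
  \qquad\text{and}\qquad
  t'_i(\rho)\le\rho\,(|X_i|-2) \ \text{ if } a_i\ge3 .
\end{equation}
If $i$ is the second agent of a pair in $\mathcal{P}$, then $|Y_i|=|X_i|-1$, and both bounds follow from~\eqref{eq:size} applied to $Y$. If $i$ is the first agent of a pair, then $t'_i(\rho)=t_i(\rho)+2-\rho\le t_i(\rho)$. If $i$ is unmatched, then $t'_i(\rho)=t_i(\rho)$. In these two cases it suffices to bound $t_i(\rho)$. The first bound is~\eqref{eq:size}. For $a_i\ge3$ we use $\rho\ge2$ to obtain
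\[
  t_i(\rho)=2+(a_i-3)+\rho h_i\le\rho\,(a_i-2+h_i)=\rho\,(|X_i|-2).
\]
This proves~\eqref{eq:trim}.

If $|Y_j|\ge s$, then~\eqref{eq:trim} gives $t'_i(\rho)\le\rho s\le\rho\,|Y_j|$. Otherwise $|Y_j|=s-1$, and $j$ belongs to a critical pair of size $s$ in $X$. By Proposition~\ref{prop:pair}, we have $|X_i|=s$ or $a_i\ge3$. Either way, \eqref{eq:trim} gives $t'_i(\rho)\le\rho\,(s-1)=\rho\,|Y_j|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that the running time is polynomial. The output is admissible by Lemma~\ref{lem:invariant}. It is EFX in the reduced instance, by Proposition~\ref{prop:critical} if $r\le2$ and by Proposition~\ref{prop:final} if $2<r\le3$. By Lemma~\ref{lem:admissible}, it is EFX and fPO in the original instance.
\end{proof}

The allocation $Y$ does not depend on the ratio, and the EFX conditions of an agent involve only her own costs. Hence the fairness guarantee, though not our proof of efficiency, extends to agents with different ratios.

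\begin{corollary}
If every agent $i$ has costs in $\{1,r_i\}$ for some $r_i\in[2,3]$, then an EFX allocation can be computed in polynomial time.
\end{corollary}

\section{Approximation}

We now turn to ratios $r>3$. The algorithm applies without change.

\begin{theorem}\label{thm:approx}
For every 2-value instance with $r>3$, Algorithm \Alg\ computes an $(r/3)$-EFX and fPO allocation in polynomial time.
\end{theorem}

\begin{proof}
The output $Y$ is admissible and hence fPO. Let $\hat c_i$ be the cost function with easy set $E_i$ and ratio $3$, so that $\hat c_i\le c_i\le\frac r3\,\hat c_i$. By Proposition~\ref{prop:final} and Lemma~\ref{lem:admissible}, $Y$ is EFX for the costs $\hat c_i$. For all $i,j\in\agents$ and $g\in Y_i$ we conclude
\[
  c_i(Y_i\setminus\{g\})
  \le\tfrac r3\,\hat c_i(Y_i\setminus\{g\})
  \le\tfrac r3\,\hat c_i(Y_j)
  \le\tfrac r3\,c_i(Y_j). \qedhere
\]
\end{proof}

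The factor $r/3$ is smaller than the factor $2-1/r$ of~\cite{LWZ25} for $3<r<3+\sqrt6\approx5.45$. For a lower bound, define
\[
  \beta(r)=\min\Bigl\{\frac r3,\;1+\frac1r\Bigr\}.
\]
We have $\beta(r)>1$ for all $r>3$, and $\beta(r)=r/3$ for $r\le(3+\sqrt{21})/2$. The next theorem thus shows that Theorem~\ref{thm:main} fails for every larger ratio, and that Theorem~\ref{thm:approx} is tight up to $r=(3+\sqrt{21})/2$.

\begin{theorem}\label{thm:lower}
For every $r>3$ and every $n\ge4$, there is a 2-value instance with ratio $r$ and $n$ agents in which no PO allocation is $\alpha$-EFX for any $1\le\alpha<\beta(r)$.
\end{theorem}

Call two agents \emph{twins} if they have the same easy set, this set consists of exactly three chores, and these chores are hard for all other agents. We prove a general statement about instances with twins, which we use again in Section~\ref{sec:hard}.

\begin{lemma}\label{lem:twins}
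Let $r>3$ and $k\ge1$. Consider an instance with $m=2n+k$ chores, whose agents are $k+1$ pairs of twins and any number of \emph{ordinary} agents. Suppose that every ordinary agent has at most three easy chores, and that no $k$ ordinary agents have pairwise disjoint easy sets of size three. Then no allocation is both PO and $\alpha$-EFX with $1\le\alpha<\beta(r)$.
\end{lemma}

\begin{proof}
Let $X$ be $\alpha$-EFX with $1\le\alpha<\beta(r)$. Call a bundle \emph{easy} if all its chores are easy for its owner. We use the following observation.
\begin{itemize}
\item[$(\ast)$] If a twin has an easy bundle, then the bundle of her partner is easy or has size at most one.
\end{itemize}
Indeed, the first bundle costs the partner at most $3$. If the partner had at least two chores, one of them hard, she could drop a chore and still have cost at least $r>3\alpha$.

We claim that every bundle has at least two chores. Otherwise some bundle costs every agent at most $r$. Then each agent has cost at most $\alpha r<r+1$ after dropping any chore. A bundle with at least three chores must therefore be easy, so it is the entire easy set of its owner and has size exactly three. At most $k-1$ ordinary agents can have such a bundle. If a twin has one, her partner owns no easy chore, and by $(\ast)$ she owns at most one chore. Hence every pair of twins owns at most four chores in total. It follows that $m\le2n+k-1$, a contradiction.

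Since $m=2n+k$, the claim implies that at most $k$ agents own more than two chores. So in one of the $k+1$ pairs, each twin owns exactly two chores. The two bundles cannot both be easy, as the pair has only three easy chores. By $(\ast)$, neither of them is easy. Thus each twin owns a hard chore, and one of their three easy chores belongs to a third agent, who finds it hard. Exchange this chore with a hard chore of one of the twins. The cost of the twin drops by $r-1$, and the cost of the third agent does not rise. Hence $X$ is not PO.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take two pairs of twins with their six easy chores, $n-4$ ordinary agents without easy chores, and $2n-5$ further chores that are hard for everybody. There are $2n+1$ chores, and Lemma~\ref{lem:twins} applies with $k=1$.
\end{proof}

For $n=4$ this is the instance of He and Tao~\cite{HT26}, who proved that it has no exact EFX and PO allocation.

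\section{\classNP-Hardness when $r>3$}\label{sec:hard}

Above the threshold, it is also hard to recognize the instances in which fairness and efficiency are compatible.

\begin{theorem}\label{thm:hard}
Fix a rational $r>3$. For 2-value instances with ratio $r$, it is \classNP-hard to distinguish between the following two cases:
\begin{enumerate}
\item some allocation is EFX and fPO;
\item no PO allocation is $\alpha$-EFX for any $1\le\alpha<\beta(r)$.
\end{enumerate}
In particular, it is \classNP-hard to decide whether an EFX and PO allocation exists.
\end{theorem}

We reduce from the \classNP-complete problem \emph{Exact Cover by 3-Sets}~\cite{GJ79}. Its input is a set $U$ of $3k$ elements and distinct three-element subsets $S_1,\dots,S_f$ of $U$, where we may assume $f\ge k\ge1$. The question is whether $k$ of these subsets are pairwise disjoint.

\paragraph{Transformation:}
Every element of $U$ becomes a chore. For each subset $S_i$ we create an ordinary agent with easy set $S_i$. We add $k+1$ pairs of twins, each pair with three new easy chores. Finally, we add $2(f-k)+k+1$ \emph{dummy chores}, which are hard for everybody. The instance has $n=f+2k+2$ agents, and the number of chores is
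\[
  m=3k+3(k+1)+2(f-k)+k+1=2n+k .
\]

\begin{lemma}\label{lem:yes}
If there is an exact cover, then the instance has an EFX and fPO allocation.
\end{lemma}

\begin{proof}
Each of the $k$ agents of the cover takes her three easy chores. Each of the other $f-k$ ordinary agents takes two dummy chores. In every pair of twins, one agent takes the three easy chores and the other takes one dummy chore. This allocates all chores. Every chore goes to an agent for whom its cost is minimal, so the allocation is fPO.

An agent with a single chore satisfies EFX trivially. An agent with three easy chores has cost $2$ after dropping one, while every bundle costs her at least $3$. An ordinary agent with two dummy chores has cost $r$ after dropping one. Every bundle contains a dummy chore, or consists of the easy chores of a pair of twins, or is a three-element subset of $U$ different from her easy set. So every bundle contains a chore that is hard for her, and costs her at least $r$.
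\end{proof}

\begin{lemma}\label{lem:no}
If there is no exact cover, then no PO allocation is $\alpha$-EFX for any $1\le\alpha<\beta(r)$.
\end{lemma}

\begin{proof}
No $k$ ordinary agents have pairwise disjoint easy sets. There are $k+1$ pairs of twins and $2n+k$ chores, so Lemma~\ref{lem:twins} applies.
\end{proof}

The transformation takes polynomial time, and Theorem~\ref{thm:hard} follows from Lemmas~\ref{lem:yes} and~\ref{lem:no}.

\end{document}
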